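\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}

\title{The Maximum Likelihood Sampling Rate-Distortion Bound via a Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support of a sparse vector can be estimated, up to any fixed fraction of errors, from a number of noisy Gaussian measurements proportional to its length. Reeves and Gastpar gave an explicit measurement rate above which maximum likelihood estimation accomplishes this task. Their rate is the smaller of two expressions, and each expression has its own error analysis. In this paper, the full theorem, including the exponential decay of the error probability, is derived from a single change of measure. Weighting by the residual noise of the correct support raises the noise variance seen by a competing support to a common level, except in at most one direction for each missed entry. As a result, only a scalar Gaussian integral needs to be evaluated. The sufficient condition obtained in this way contains the original one and improves on it at low distortion.
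\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} $m$ noisy linear measurements of a vector $\bx\in\mathbb{R}^n$ that has about $k$ nonzero entries, whose positions and values are both unknown. The maximum likelihood (ML) estimate of the positions is found by fitting every set of $k$ columns of the measurement matrix to the data and keeping the set with the smallest residual. When $k/n$ and the signal-to-noise ratio (SNR) stay fixed as $n$ grows, the basic question is how large the sampling rate $m/n$ must be to keep the fraction of wrong positions below a target $D$.

The main result of Reeves and Gastpar \cite[Theorem~1]{RG12} gives an explicit sufficient rate for every limiting distribution of the entries of $\bx$. This paper provides a short, self-contained proof of that result.

\subsection{Overview of Main Contributions}

\begin{enumerate}
\item \emph{One Error Bound:} The proof in \cite{RG12} develops two bounds. The first compares residuals with a fixed threshold. The second splits each pairwise error into three events, one of which is handled through the principal angles between two subspaces, with separate arguments for $m\ge 2k$ and $m<2k$. We replace these steps by one moment inequality (Lemma~\ref{lem:tilt}), whose only geometric input is a dimension count.

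\item \emph{No Loss of Strength:} The resulting condition (Theorem~\ref{thm:new}) implies the original theorem for all values of the parameters and under the same assumptions. It also lowers the low-distortion constant from $2/(3-\sqrt8)\approx 11.66$ to $8$.
\end{enumerate}

\subsection{Relation to Previous Work}

Grouping the competing supports by their overlap with the true one and applying a union bound is the approach of Wainwright \cite{Wai09}. We keep this outline, as does \cite{RG12}. From \cite{RG12} we also borrow the use of the $k$ largest entries as a reference set and the expression of the missed power as an integral of tail probabilities. Lemma~\ref{lem:power} is a shortened form of that argument.

The closest precedent for Lemma~\ref{lem:tilt} is the analysis of exact recovery by Rahnama Rad \cite{Rad09}, which applies a Chernoff bound directly to the difference of two residuals. That calculation uses the determinant and resolvent formula for a Gaussian quadratic form, together with the pairing of the eigenvalues of a difference of projections. It corresponds to the special case \eqref{eq:diag} below, with $\nu(1-2\nu)/(1-\nu)$ in place of the larger coefficient $\nu(1-\nu)$, and it does not give the first of the two expressions in \cite{RG12}. Our argument needs neither matrix fact and gives both expressions.

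Exponential changes of measure are classical, as is Fano's device of restricting a union bound to a region of typical noise \cite{Fano61}. The latter has been combined with Chernoff bounds in work on random access \cite{Gao22,Gle23}. Related analyses of exhaustive search include those of Kowshik and Polyanskiy \cite{KP19} for block-structured vectors and of Reeves, Xu, and Zadik \cite{RXZ19} for binary vectors.

\subsection{Notation}

For $S\subset[n]=\{1,\dots,n\}$, we write $\bx_S$ and $\bA_S$ for the entries and columns indexed by $S$, and $S^c$ for the complement. Logarithms are natural, $H_b$ is the binary entropy function, $(t)^+=\max(t,0)$, and $\chi^2_r$ is a chi-squared variable with $r$ degrees of freedom.

\section{Problem Formulation}

A deterministic vector $\bx\in\mathbb{R}^n$ with support $S^*$ is observed through
\begin{align}
\bY=\bA\bx+\snr^{-1/2}\,\bW ,
\end{align}
where $\bW\sim\mathcal{N}(0,I_{m\times m})$ and $\snr\in(0,\infty)$ is fixed. Given $(\bY,\bA)$ and a sparsity rate $\kappa\in(0,1/2)$, the estimator outputs a set $\hat S$ of size $k=\lceil\kappa n\rceil$.

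\subsection{Distortion Measure}

Accuracy is measured by the larger of the missed detection rate and the false alarm rate, which can be written as
\begin{align}
d(S^*,\hat S)=1-\frac{|S^*\cap\hat S|}{\max(|S^*|,|\hat S|)}. \label{eq:distortion}
\end{align}
The error probability at level $D$ is $\varepsilon_n(D)=\Pr[d(S^*,\hat S)>D]$.

\subsection{Signal and Measurement Models}

The following assumptions are imposed on a sequence of problems with $n\to\infty$.
\begin{enumerate}
\item[S1] \emph{Linear Sparsity:} $|S^*|/n\to\kappa$.
\item[S2] \emph{Convergence in Distribution:} The empirical law of the entries of $\bx$ has a weak limit $p_X$, and $X\sim p_X$ satisfies $\Pr[X\ne0]=\kappa$ and $\bE[X^2]=1$.
\item[M] \emph{Gaussian Measurements:} The matrix $\bA$ is independent of $\bW$ and has i.i.d.\ $\mathcal{N}(0,1/n)$ entries, and $m/n\to\rho\in(0,\infty)$.
\end{enumerate}
Assumption M collects Assumptions M1--M5 of \cite{RG12}. Note that $|S^*|$ need not equal $k$ and that $\|\bx\|^2/n$ need not be bounded. A distortion $D$ is called \emph{achievable} for $(\rho,p_X,\snr)$ if $\varepsilon_n(D)\to0$ along every such sequence.

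\section{Sampling Rate-Distortion Bounds}

This section states the theorem of Reeves and Gastpar and reduces it to a single sufficient condition, which is established in the Appendix.

\subsection{Maximum Likelihood}

The ML estimate $\hat S$ is the support of a vector $\tilde\bx$ that minimizes $\|\bY-\bA\tilde\bx\|$ among vectors with $k$ nonzero entries. Ties may be broken in any way.

Two functions of $\beta\in[0,1]$ enter the bound:
\begin{align}
\cH(\beta)&=\kappa H_b(\beta)+(1-\kappa)H_b\Big(\frac{\kappa\beta}{1-\kappa}\Big),\\
P(\beta)&=\int_0^\infty\big(\Pr[X^2>u]-(1-\beta)\kappa\big)^+\,du .
\end{align}
The first is the growth rate of the number of sets that miss a fraction $\beta$ of the support, and the second is the least power that such a set leaves out. Both are continuous and are positive for $\beta>0$. Also, $P$ is convex with $P(0)=0$ and $P(1)=1$, so that $P(\beta)\le\beta$.

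For $\beta\in(0,1]$, put $s=P(\beta)\,\snr$ and let $\Lambda(\beta)=\min\{\Lambda_1(\beta),\Lambda_2(\beta)\}$, where
\begin{align}
\Lambda_1(\beta)&=\frac{2\cH(\beta)}{\log(1+s)+(1+s)^{-1}-1},\\
\Lambda_2(\beta)&=\inf_{\theta,\mu\in(0,1)}\max\bigg\{
\frac{2\cH(\beta)}{\log\big(1+\frac14(1-\theta)^2s\big)},\;
\frac{2\cH(\beta)-\kappa\beta\log(1-\mu^2)}{\log(1+\mu\theta s)}\bigg\}.
\end{align}

\begin{theorem}[Reeves and Gastpar]\label{thm:RG}
Let $D\in(0,1]$ and let Assumptions S1, S2, and M hold with
\begin{align}
\rho>\kappa+\max_{\beta\in[D,1]}\Lambda(\beta). \label{eq:RG}
\end{align}
Then the ML estimator achieves distortion $D$. In fact, $\varepsilon_n(D)\le e^{-Cn}$ for some $C>0$ and all sufficiently large $n$.
\end{theorem}

\begin{remark}
No finite rate meets the condition at $D=0$, because $\Lambda(\beta)\ge 2\cH(\beta)/(\beta\,\snr)\to\infty$ as $\beta\to0$.
\end{remark}

\subsection{A Single Sufficient Condition}

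For $r,b,s\ge0$, let $\Gamma(r,b,s)$ be the maximum of
\begin{align}
\gamma(a,c)=r\Big[\log\big((1-a)(1+cs)+c\big)+a-c\Big]
+b\log\frac{(1-a)(1+c)}{1-a+c} \label{eq:gamma}
\end{align}
over the compact set $0\le a\le\frac12$, $a\le c\le1$. The function $\Gamma$ is continuous, is nondecreasing in $s$, and satisfies $\Gamma(tr,tb,s)=t\,\Gamma(r,b,s)$ for $t>0$.

\begin{theorem}\label{thm:new}
Theorem~\ref{thm:RG} remains true when \eqref{eq:RG} is replaced by the requirement that $\rho>\kappa$ and
\begin{align}
\Gamma\big(\rho-\kappa,\,\kappa\beta,\,P(\beta)\,\snr\big)>2\cH(\beta)
\quad\text{for all }\beta\in[D,1]. \label{eq:new}
\end{align}
\end{theorem}

The expressions $\Lambda_1$ and $\Lambda_2$ are covered by two edges of the parameter set:
\begin{align}
\gamma\big(0,\tfrac{s}{1+s}\big)&=r\big[\log(1+s)+(1+s)^{-1}-1\big], \label{eq:edge}\\
\gamma(\nu,\nu)&=r\log\big(1+\nu(1-\nu)s\big)+b\log(1-\nu^2). \label{eq:diag}
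\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:RG} from Theorem~\ref{thm:new}]
Fix $\beta\in[D,1]$ and take $(r,b,s)=(\rho-\kappa,\kappa\beta,P(\beta)\,\snr)$. By \eqref{eq:RG} we have $r>\Lambda(\beta)\ge0$, so $\rho>\kappa$. If $r>\Lambda_1(\beta)$, then \eqref{eq:edge} exceeds $2\cH(\beta)$, as required. Otherwise $r>\Lambda_2(\beta)$, so there are $\theta,\mu\in(0,1)$ such that, with $\nu=(1-\theta)/2<1/2$,
\begin{align*}
r\log(1+\nu^2s)>2\cH(\beta)
\quad\text{and}\quad
r\log(1+\mu\theta s)+b\log(1-\mu^2)>2\cH(\beta).
\end{align*}
If $\mu<\nu$, then $\theta<1-\mu$, and the second inequality gives $\gamma(\mu,\mu)>2\cH(\beta)$. If $\mu\ge\nu$, consider the concave function
\begin{align*}
g(t)=r\log\big(1+(\nu^2+\theta t)s\big)+b\log(1-t^2).
\end{align*}
It exceeds $2\cH(\beta)$ at $t=0$ and at $t=\mu$, and hence at $t=\nu$. Since $\nu+\theta=1-\nu$, we have $g(\nu)=\gamma(\nu,\nu)$. Thus \eqref{eq:new} holds in every case.
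\end{proof}

\begin{cor}\label{cor:closed}
In Theorem~\ref{thm:RG}, one may replace $\Lambda$ by
\begin{align}
\tilde\Lambda(\beta)=\frac{2\cH(\beta)+\kappa\beta\log(4/3)}{\log\big(1+\frac14P(\beta)\,\snr\big)}.
\end{align}
\end{cor}
\begin{proof}
Take $\nu=1/2$ in \eqref{eq:diag} and apply Theorem~\ref{thm:new}.
\end{proof}

\section{Discussion}

\subsection{Low-Distortion Behavior}

The counterpart of $\tilde\Lambda$ in \cite[Corollary~2]{RG12} has the constants $2\log(5/3)$ and $4/25$ where Corollary~\ref{cor:closed} has $\log(4/3)$ and $1/4$, so both are improved. As $\beta\to0$, we have $P(\beta)\to0$ and $\beta/\cH(\beta)\to0$, and therefore
\begin{align*}
\frac{P(\beta)}{\cH(\beta)}\,\tilde\Lambda(\beta)\to\frac{8}{\snr}.
\end{align*}
The same limit for $\Lambda$ has $2/(3-\sqrt8)$ in place of $8$ \cite[Appendix~C]{RG12}. We do not claim that $8$ is optimal.

\subsection{Role of Model Assumptions}

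Assumption S1 enters only in the last paragraph of Appendix~\ref{sec:asymptotic}. Without it, the proof still gives the exponential bound when distortion is measured against the positions of the $k$ largest entries of $\bx$, uniformly over the ways of breaking ties. The extension to approximately sparse vectors in \cite[Section~V-A]{RG12} is therefore covered as well. The Gaussian law of the noise is used in the change of measure, and that of the matrix is used for the rank and distribution statements in \eqref{eq:laws}.

\appendices

\section{Proof of Theorem~\ref{thm:new}}

We first bound the error probability for a fixed problem size and then let $n$ grow. The only integral needed is the following, obtained by completing the square: if $\xi\sim\mathcal{N}(u,\sigma^2)$ and $1+c\sigma^2>0$, then
\begin{align}
\bE\big[e^{-c\xi^2/2}\big]=\frac{1}{\sqrt{1+c\sigma^2}}
\exp\Big(-\frac{c\,u^2}{2(1+c\sigma^2)}\Big). \label{eq:scalar}
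\end{align}

\subsection{A Non-Asymptotic Bound}

Assume that $r=m-k$ is positive, and let $T$ index $k$ entries of $\bx$ of largest magnitude. For each set $S$ of size $k$, let $L_S$ be the orthogonal complement of the column span of $\bA_S$, and let $\Pi_S$ be the orthogonal projection onto $L_S$. Define
\begin{align*}
b_S=|T\setminus S|,\qquad
s_S=\frac{\snr}{n}\|\bx_{S^c}\|^2,\qquad
\bU_S=\sqrt{\snr}\,\Pi_S\bA_{S^c}\bx_{S^c},\qquad
V=\|\Pi_T\bW\|^2 .
\end{align*}
The scaled least-squares residual of $S$ is
\begin{align}
Z_S=\snr\,\|\Pi_S\bY\|^2=\|\bU_S+\Pi_S\bW\|^2 .
\end{align}
All least-squares coefficients are nonzero almost surely, so $\hat S$ minimizes $Z_S$. In particular, $Z_{\hat S}\le Z_T$.

The matrix $\bA_S$ has rank $k$ almost surely, and it is independent of both $\bW$ and $\sqrt{\snr}\,\bA_{S^c}\bx_{S^c}\sim\mathcal{N}(0,s_SI)$. Hence
\begin{align}
\dim L_S=r,\qquad \|\bU_S\|^2\sim s_S\,\chi^2_r,\qquad V\sim\chi^2_r . \label{eq:laws}
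\end{align}

\begin{lemma}\label{lem:tilt}
For every $S$ of size $k$, every $a\in[0,1)$, and every $c\ge0$,
\begin{align}
\bE\big[e^{(aV-cZ_S)/2}\big]\le
\big((1-a)(1+cs_S)+c\big)^{-r/2}
\Big(\frac{1-a+c}{(1-a)(1+c)}\Big)^{b_S/2}. \label{eq:tilt}
\end{align}
\end{lemma}

\begin{proof}
Condition on $\bA$ and put $\tau=1/(1-a)$. Multiplying the density of $\bW$ by $e^{aV/2}$ gives $\tau^{r/2}$ times the density of $\mathcal{N}(0,\Sigma)$, where
\begin{align*}
\Sigma=(I-a\Pi_T)^{-1}=I+(\tau-1)\Pi_T .
\end{align*}
Under this new law, choose an orthonormal basis of $L_S$ in which the coordinates of $\Pi_S\bW$ are independent. Their variances $\sigma_1^2,\dots,\sigma_r^2$ lie in $[1,\tau]$. At most $b_S$ of them differ from $\tau$, because $\Sigma$ acts as $\tau I$ on $L_S\cap L_T$, and this subspace is cut out of $L_S$ by orthogonality to the $b_S$ columns of $\bA_{T\setminus S}$.

Let $u_1,\dots,u_r$ be the coordinates of $\bU_S$ in the same basis. Applying \eqref{eq:scalar} to each coordinate gives
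\begin{align*}
\bE\big[e^{(aV-cZ_S)/2}\,\big|\,\bA\big]
&=\tau^{r/2}\prod_{i=1}^r\frac{1}{\sqrt{1+c\sigma_i^2}}
\exp\Big(-\frac{c\,u_i^2}{2(1+c\sigma_i^2)}\Big)\\
&\le\Big(\frac{\tau}{1+c\tau}\Big)^{r/2}\Big(\frac{1+c\tau}{1+c}\Big)^{b_S/2}
\exp\Big(-\frac{c\,\|\bU_S\|^2}{2(1+c\tau)}\Big).
\end{align*}
Only the last factor depends on $\bA$. By \eqref{eq:laws} and \eqref{eq:scalar}, its mean is $\big(1+cs_S/(1+c\tau)\big)^{-r/2}$. Substituting $\tau=1/(1-a)$ yields \eqref{eq:tilt}.
\end{proof}

\begin{lemma}\label{lem:union}
Suppose that $\epsilon>0$ satisfies $(1+\epsilon)(2\sqrt{s_T}+s_T)\le\epsilon$. Then, for every family $\mathcal{B}$ of sets of size $k$,
\begin{align}
\Pr[\hat S\in\mathcal{B}]\le 2e^{-r[\epsilon-\log(1+\epsilon)]/2}
+\sum_{S\in\mathcal{B}}e^{\epsilon r-\Gamma(r,b_S,s_S)/2}. \label{eq:union}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ be the event that $V\le(1+\epsilon)r$ and $\|\bU_T\|^2\le(1+\epsilon)s_Tr$. Markov's inequality and \eqref{eq:scalar} with $c=-\epsilon/(1+\epsilon)$ give $\Pr[\chi^2_r>(1+\epsilon)r]\le(1+\epsilon)^{r/2}e^{-\epsilon r/2}$. By \eqref{eq:laws}, the first term of \eqref{eq:union} therefore bounds $\Pr[\mathcal{G}^c]$.

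On $\mathcal{G}\cap\{\hat S=S\}$, we have
\begin{align*}
Z_S\le Z_T\le\big(\sqrt V+\|\bU_T\|\big)^2\le V+\epsilon r .
\end{align*}
For $0\le a\le\frac12$ and $a\le c\le1$, it follows that $cZ_S-aV\le(c-a)V+c\epsilon r\le(c-a+2\epsilon)r$ on this event. By Markov's inequality and Lemma~\ref{lem:tilt},
\begin{align*}
\Pr\big[\mathcal{G}\cap\{\hat S=S\}\big]
\le e^{(c-a+2\epsilon)r/2}\,\bE\big[e^{(aV-cZ_S)/2}\big]
\le e^{\epsilon r-\gamma(a,c)/2},
\end{align*}
where $\gamma$ is given by \eqref{eq:gamma} with parameters $(r,b_S,s_S)$. Optimizing over $(a,c)$ and summing over $S\in\mathcal{B}$ gives the second term.
\end{proof}

\subsection{The Asymptotic Setting}\label{sec:asymptotic}

The signal affects the right-hand side of \eqref{eq:union} through the powers $s_S$, which are controlled by the next result.

\begin{lemma}\label{lem:power}
Under Assumption S2, we have $s_T\to0$, and there is a sequence $\delta_n\to0$ such that $s_S\ge\snr\,\big(P(b_S/k)-\delta_n\big)$ for every $S$ of size $k$.
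\end{lemma}

\begin{proof}
Let $G(u)=\Pr[X^2>u]$ and $G_n(u)=\frac{\kappa}{k}|\{i:x_i^2>u\}|$. Since $\kappa n/k\to1$, Assumption S2 gives $G_n(u)\to G(u)\le\kappa$ for almost every $u>0$. Counting the entries with $x_i^2>u$ and integrating over $u$, we obtain
\begin{align}
\frac{\kappa}{k}\|\bx_{T^c}\|^2&=\int_0^\infty\big(G_n(u)-\kappa\big)^+du, \label{eq:tail}\\
\frac{\kappa}{k}\|\bx_{T\setminus S}\|^2&\ge\int_0^\infty
\big(\min\{G_n(u),\kappa\}-(1-b_S/k)\kappa\big)^+du. \label{eq:missed}
\end{align}
Here we used that $T$ contains as many of these entries as its size allows, and that $S$ contains only $k-b_S$ elements of $T$.

Choose a point of convergence $u_0$ with $G(u_0)<\kappa$. For large $n$, the integrand in \eqref{eq:tail} vanishes on $[u_0,\infty)$. It is at most one and tends to zero almost everywhere, so $s_T\to0$.

The right-hand side of \eqref{eq:missed} is at least $P(b_S/k)-\delta_n$, where
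\begin{align*}
\delta_n=\int_0^\infty\big(G(u)-\min\{G_n(u),\kappa\}\big)^+du .
\end{align*}
This integrand tends to zero almost everywhere and is dominated by $G$, whose integral is $\bE[X^2]=1$. Thus $\delta_n\to0$. Since $\kappa/k\le1/n$ and $T\setminus S\subset S^c$, the bound on $s_S$ follows.
\end{proof}

Now assume that $\rho>\kappa$ and that \eqref{eq:new} holds. The function
\begin{align*}
\psi(\beta)=\tfrac12\Gamma\big(\rho-\kappa,\kappa\beta,P(\beta)\,\snr\big)-\cH(\beta)
\end{align*}
is continuous on $[0,1]$ and positive on $[D,1]$. Hence there are $D'\in(0,D)$ and $\eta>0$ such that $\psi\ge2\eta$ on $[D',1]$. Take $\epsilon=\eta/\rho$ and $\mathcal{B}=\{S:|S|=k,\ b_S\ge D'k\}$. Because $r/n\to\rho-\kappa>0$ and $s_T\to0$, for all large $n$ Lemma~\ref{lem:union} applies and $\epsilon r\le\eta n$.

Fix an integer $b\in[D'k,k]$ and write $\beta=b/k$. The number of sets with $b_S=b$ is
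\begin{align*}
\binom kb\binom{n-k}{b}\le e^{kH_b(\frac bk)+(n-k)H_b(\frac b{n-k})}=e^{n\cH(\beta)+o(n)} .
\end{align*}
For each of them, Lemma~\ref{lem:power} and the monotonicity and homogeneity of $\Gamma$ give
\begin{align*}
\frac1n\Gamma(r,b,s_S)\ge\Gamma\Big(\frac rn,\frac{\beta k}{n},\snr\,(P(\beta)-\delta_n)^+\Big)
=\Gamma\big(\rho-\kappa,\kappa\beta,P(\beta)\,\snr\big)+o(1).
\end{align*}
Both error terms are uniform in $b$, since $H_b$ and $\Gamma$ are uniformly continuous on compact sets. These sets therefore contribute at most $e^{\eta n-n\psi(\beta)+o(n)}$ to \eqref{eq:union}. Summing over $b$, we find
\begin{align}
\Pr[\hat S\in\mathcal{B}]\le2e^{-r[\epsilon-\log(1+\epsilon)]/2}+k\,e^{-\eta n+o(n)}\le e^{-Cn} \label{eq:final}
\end{align}
for some $C>0$ and all large $n$.

Finally, one of $T$ and $S^*$ contains the other, and by Assumption S1 their sizes differ by $o(n)$. It follows from \eqref{eq:distortion} that $d(S^*,S)=b_S/k+o(1)$, uniformly over sets $S$ of size $k$. For large $n$, the event $d(S^*,\hat S)>D$ thus implies $\hat S\in\mathcal{B}$, and \eqref{eq:final} proves Theorem~\ref{thm:new}. \qed

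\end{document}
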